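\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[round]{natbib}

\theoremstyle{definition}
\newtheorem{Example}{Example}[section]
\newtheorem{Definition}[Example]{Definition}
\newtheorem{Theorem}[Example]{Theorem}
\newtheorem{Remark}[Example]{Remark}
\newtheorem{Lemma}[Example]{Lemma}
\newtheorem{Corollary}[Example]{Corollary}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ba}{\mathcal{B}_\alpha}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\title{Absolute Regularity and Strong Mixing for Stable Moving Averages}
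\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all symmetric $\alpha$-stable linear time series, $0<\alpha<2$, that are absolutely regular ($\beta$-mixing). No causality, invertibility or regularity of the kernel is assumed. Absolute regularity holds if and only if the transfer function is a polynomial times a zero-free function from the Besov class $B^{1/\alpha}_{2,\alpha}$. This is the infinite variance counterpart of the Ibragimov--Solev theorem for Gaussian sequences. For causal, invertible and summable kernels of order $j^{-\delta}$, strong mixing and absolute regularity both hold exactly when $\delta>1/2+1/\alpha$, and we find the exact order of both mixing coefficients. This boundary lies strictly below the boundary $2/\alpha$ of long range dependence in the sense of excursion sets.

AMS Subj. Class.: 60G10, 60G52, 60G30.
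\end{abstract}

\section{Introduction}

Since the hydrological studies of \citet{hurst}, much effort has gone into deciding when the distant past of a stationary time series may be neglected; see \citet{sam16} for an overview. Heavy-tailed series, which are common in finance, insurance and telecommunication, call for a notion of short memory that does not involve moments. The classical notions of this kind are the mixing conditions of \citet{rosenblatt} and \citet{vr}. They are standard hypotheses in limit theory and in the statistics of extremes \citep{bradley,dr,ksoulier}.

\begin{Definition}
Let $X=\{X_t,\,t\in\ZZ\}$ be stationary. Denote by $P_n$ the joint law of $(X_t)_{t\le0}$ and $(X_t)_{t\ge n}$, and by $P_n^\otimes$ the product of the laws of these two sequences. Put
\[
\alpha_X(n)=\sup_{A,B}|P_n(A\times B)-P_n^\otimes(A\times B)|,\qquad
\beta_X(n)=\sup_{D}|P_n(D)-P_n^\otimes(D)|,
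\]
where the suprema run over measurable sets. Then $X$ is \emph{strongly mixing} if $\alpha_X(n)\to0$, and \emph{absolutely regular} if $\beta_X(n)\to0$. Clearly, $\alpha_X(n)\le\beta_X(n)$.
\end{Definition}

For Gaussian sequences, both properties have been completely understood since the 1960s. Strong mixing was characterized by \citet{hs}. For absolute regularity, the answer reads as follows, where $\TT$ is the unit circle.

\begin{Theorem}[\citealp{is}; \citealp{ir}, Chapter IV]\label{thm:IS}
A non-degenerate stationary Gaussian sequence is absolutely regular if and only if it has a spectral density of the form $|Q|^2e^{2u}$. Here $Q$ is a polynomial whose zeros, if any, lie on $\TT$, and $u$ is a real function on $\TT$ whose Fourier coefficients satisfy $\sum_j|j||u_j|^2<\infty$.
\end{Theorem}

We ask the same question for the basic model of a heavy-tailed time series.

\begin{Definition}\label{def:MA}
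Let $\alpha\in(0,2)$. Let $\xi=\{\xi_k,\,k\in\ZZ\}$ be i.i.d.\ with an even, absolutely continuous density $f$ such that
\begin{equation}\label{eq:H}
J=\int_\RR\frac{f'(x)^2}{f(x)}\,\dd x<\infty,\qquad f(x)\asymp|x|^{-1-\alpha}\quad\text{as }|x|\to\infty .
\end{equation}
For a real sequence $a\in\ell^\alpha(\ZZ)$, $a\ne0$, the process
\[
X_t=\sum_{j\in\ZZ}a_j\xi_{t-j},\qquad t\in\ZZ,
\]
is called a \emph{moving average of index $\alpha$} with kernel $a$ and transfer function $\hat a(z)=\sum_ja_jz^j\in L^2(\TT)$.
\end{Definition}

Here $\asymp$ means that the ratio of the two sides stays between two positive constants. Condition \eqref{eq:H} holds for all symmetric $\alpha$-stable (S$\alpha$S) laws, and for Student's law with $\alpha$ degrees of freedom. The series converges if and only if $a\in\ell^\alpha$, so every S$\alpha$S linear time series is covered.

Mixing of linear processes was studied by \citet{chanda}, \citet{gorod}, \citet{withers} and \citet{pt}; see also \citet{doukhan}. Their conditions are sufficient ones, and they assume a causal, invertible filter. For kernels of order $j^{-\delta}$, the conditions of Gorodetskii and of Pham and Tran ask for $\delta>1+2/\alpha$ and $\delta>2+1/\alpha$, respectively. Some smoothness of the innovations is needed, as \citet{andrews} showed. To our knowledge, no necessary and sufficient condition has been available in the infinite variance case, and the critical value of $\delta$ was not known.

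A different moment-free notion is due to \citet{ks}. They call $X$ short range dependent (SRD) if
\[
\sum_{t\neq0}\int_\RR\int_\RR\big|\mathrm{Cov}(\one\{X_0>x\},\one\{X_t>y\})\big|\,\mu(\dd x)\,\mu(\dd y)<\infty
\]
for all finite measures $\mu$, and long range dependent (LRD) otherwise. They show that summable mixing coefficients imply SRD. \citet{mors} gave conditions for SRD and for LRD of S$\alpha$S moving averages in terms of the kernel, and located the transition at $\delta=2/\alpha$. The present paper provides kernel criteria for the classical notions, so that the two approaches can be compared.

Our answer is formulated in terms of the class
\[
\Ba=\Big\{b\in\ell^2(\ZZ):\ \sum_{k\ge0}\Big(\sum_{|j|\ge k}|b_j|^2\Big)^{\alpha/2}<\infty\Big\},
\]
which consists of the Fourier coefficients of the functions in the Besov space $B^{1/\alpha}_{2,\alpha}(\TT)$. For $\alpha=2$, this is the class in Theorem~\ref{thm:IS}. Our main result, Theorem~\ref{thm:main}, states that a moving average of index $\alpha$ is absolutely regular \emph{if and only if}
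\begin{equation}\label{eq:C}
\hat a=Q\,\hat b\quad\text{for a polynomial $Q$ and some $b\in\Ba$ such that $\hat b$ has no zeros on $\TT$.}
\end{equation}
The theorem also bounds $\beta_X(n)$ from both sides. For power kernels, Theorem~\ref{thm:power} shows that strong mixing sets in at the same point $\delta=1/2+1/\alpha$, and it gives the exact order of $\alpha_X(n)$ and $\beta_X(n)$. We do not characterize strong mixing for arbitrary kernels.

The two exponents in $\Ba$ have different origins. A large innovation in the past translates the future. The translation can be detected once its $\ell^2$-norm is large, while the probability of such a large innovation is governed by $\alpha$. Viewing the influence of the past as a translation goes back to the papers on linear processes cited above. The main difficulty is necessity, since nothing is known in advance about $\hat a$ and the innovations need not be recoverable by a filter. We show that absolute regularity itself forces the past and the future to span $\ell^\alpha$ up to finitely many dimensions. This allows us to construct nonlinear tests that detect the translation.

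Section~\ref{sec:upper} bounds the mixing coefficients by quantities from linear prediction. Section~\ref{sec:main} contains the characterization, and Section~\ref{sec:power} treats power kernels. In Section~\ref{sec:appl}, the results are compared with long range dependence. Auxiliary lemmas are proved in the Appendix.

\section{From Linear Prediction to Mixing Coefficients}\label{sec:upper}

From now on, $c$ and $C$ denote positive constants that may depend on $f$ and $a$. Shifting the kernel changes neither the law of $X$ nor condition \eqref{eq:C}, so we assume $a_0\ne0$. We write $\langle x,\xi\rangle=\sum_kx_k\xi_k$ and $(Sx)_k=x_{k-1}$. The restrictions of a sequence to $\{k<0\}$ and to $\{k\ge0\}$ are denoted by $\Pi_-$ and $\Pi_+$. With $v_k=a_{-k}$, we have $X_t=\langle S^tv,\xi\rangle$. Put
\[
L_n^+=\spn\{S^tv:\ t\ge n\},\qquad L_n^-=\spn\{S^tv:\ t\le-n\}.
\]
The distance $\dtv$ between two random elements is the supremum, over measurable sets, of the difference of their laws. We need two standard estimates. The second is the easy half of the theorem of \citet{shepp}.

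\begin{Lemma}\label{lem:basic}
\begin{enumerate}
\item[(a)] Let $h_k$ be vectors in a Hilbert space with $\sum_k\|h_k\|^\alpha<\infty$. Then $\sum_k\xi_kh_k$ converges a.s., and
$\PP(\|\sum_k\xi_kh_k\|>x)\le Cx^{-\alpha}\sum_k\|h_k\|^\alpha$ for all $x>0$.
\item[(b)] For $g\in\ell^2$, we have $\dtv(\xi,\xi+g)\le\frac12\sqrt J\,\|g\|_2$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Given in the Appendix.
\end{proof}

In particular, if $V$ lies in the $\ell^\alpha$-closure of $L_n^+$, then $\langle V,\xi\rangle$ is a.s.\ equal to a function of $(X_t)_{t\ge n}$. The same holds for $L_n^-$ and $(X_t)_{t\le-n}$.

\begin{Definition}
The \emph{prediction coefficients} of the kernel are
\[
p_k^+=\sup\{|V_{-k}|:\ V\in L_0^+,\ \|V\|_2\le1\},\qquad
p_k^-=\sup\{|U_k|:\ U\in L_0^-,\ \|U\|_2\le1\},\qquad k\ge0 .
\]
Furthermore, $\eps_n=\big(\sum_{k\ge n}[(p_k^+)^\alpha+(p_k^-)^\alpha]\big)^{1/\alpha}\in[0,\infty]$.
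\end{Definition}

For standard normal innovations, $p_k^+$ would be the norm of the best estimate of $\xi_{-k}$ from $(X_t)_{t\ge0}$. Such Hankel-type quantities are familiar from the Gaussian theory \citep{pk}. The sequences $p_k^\pm$ are nonincreasing and bounded by one. By shifting, we get
\begin{equation}\label{eq:pshift}
\sup_{V\in L_n^+\setminus\{0\}}\frac{|V_{-k}|}{\|V\|_2}=p^+_{n+k},\qquad
\sup_{U\in L_n^-\setminus\{0\}}\frac{|U_k|}{\|U\|_2}=p^-_{n+k},\qquad n,k\ge0 .
\end{equation}
Reversing time preserves $\beta_X$ and interchanges $p^+$ and $p^-$. The mixing rates will involve the function
\[
\omega_\alpha(\eps)=\begin{cases}\eps^\alpha,&\alpha<1,\\ \eps\log(1/\eps),&\alpha=1,\\ \eps,&\alpha>1,\end{cases}
\qquad\omega_\alpha(0)=0 .
\]

\begin{Theorem}\label{thm:upper}
If $\eps_n\le1/4$, then $\beta_X(2n)\le C\omega_\alpha(\eps_n)$. The same is true for standard normal innovations if we set $\alpha=2$.
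\end{Theorem}

\begin{proof}
Let $V\in L_n^+$. By \eqref{eq:pshift}, $\|\Pi_-V\|_2\le\eps_n\|V\|_2$, so that $\|V\|_2\le\frac43\|\Pi_+V\|_2$. Hence, for $k<0$, the map $\Pi_+V\mapsto V_k$ is a well-defined linear functional of norm at most $\frac43p^+_{n-k}$. We represent it by a vector $h_k\in\Pi_+\ell^2$ of the same norm. Likewise, for $k\ge0$, there is $h_k'\in\Pi_-\ell^2$ with $\|h'_k\|_2\le\frac43p^-_{n+k}$ and $U_k=\langle h_k',\Pi_-U\rangle$ for all $U\in L_n^-$. Define
\[
Hx=\sum_{k<0}x_kh_k,\qquad H'y=\sum_{k\ge0}y_kh'_k
\]
whenever the series converge in $\ell^2$, and set them to zero otherwise. As operators on $\ell^2$, both have norm at most $\frac43\eps_n\le\frac13$. Write $\xi^\pm=\Pi_\pm\xi$. By Lemma~\ref{lem:basic}(a), the series $H\xi^-$ and $H'\xi^+$ converge a.s., and
\begin{equation}\label{eq:split}
X_t=\langle\Pi_+S^tv,\ \xi^++H\xi^-\rangle\quad(t\ge n),\qquad
X_t=\langle\Pi_-S^tv,\ \xi^-+H'\xi^+\rangle\quad(t\le-n).
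\end{equation}
Put
\[
\zeta^+=\xi^++H\xi^-,\qquad\zeta^-=\xi^-+(\mathrm{Id}-H'H)^{-1}H'\zeta^+ .
\]
Since $\zeta^\pm-\xi^\pm\in\ell^2$, all series below converge a.s., and
\[
\zeta^--H'H\zeta^-=\xi^--H'H\xi^-+H'\zeta^+=\xi^-+H'\xi^+ .
\]
By \eqref{eq:split}, $(X_t)_{t\ge n}$ is therefore a function of $\zeta^+$, and $(X_t)_{t\le-n}$ is a function of $\zeta^-$.

Conditioning on $\xi^-$ and using Lemma~\ref{lem:basic}(b), we obtain
\[
\dtv\big((\xi^-,\zeta^+),(\xi^-,\xi^+)\big)\le C\,\EE\min(1,\|H\xi^-\|_2).
\]
The map $\Psi(x,y)=(x+(\mathrm{Id}-H'H)^{-1}H'y,\,y)$ sends $(\xi^-,\zeta^+)$ to $(\zeta^-,\zeta^+)$. Conditioning on $\xi^+$, we get
\[
\dtv\big(\Psi(\xi^-,\xi^+),(\xi^-,\xi^+)\big)\le C\,\EE\min(1,\|H'\xi^+\|_2).
\]
By Lemma~\ref{lem:basic}(a), both expectations are at most $C\int_0^1\min(1,\eps_n^\alpha x^{-\alpha})\,\dd x\le C\omega_\alpha(\eps_n)$. Thus, the law of $(\zeta^-,\zeta^+)$ is within $C\omega_\alpha(\eps_n)$ of a product measure. It is then within three times this distance of the product of its own marginals. Only Lemma~\ref{lem:basic} was used, and it also holds for normal innovations with $\alpha=2$.
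\end{proof}

If $b\in\Ba$, then the tails $(\sum_{|j|\ge k}|b_j|^2)^{1/2}$ are monotone and $\alpha$-summable, hence of order at most $k^{-1/\alpha}$. The Cauchy--Schwarz inequality on dyadic blocks gives
\begin{equation}\label{eq:holder}
\sum_{|j|\ge k}|b_j|=O(k^{1/2-1/\alpha}).
\end{equation}
In particular, $\hat b$ is H\"older continuous.

\begin{Corollary}\label{cor:suff}
Suppose that \eqref{eq:C} holds with $Q$ of degree $q$. Then
\[
p_k^\pm\le C\Big(\sum_{|j|\ge k-q}|b_j|^2\Big)^{1/2},
\]
and $X$ is absolutely regular.
\end{Corollary}

\begin{proof}
Every $V\in L_0^+$ has the form $V_k=\sum_{t\ge-q}y_tb_{t-k}$ with a finitely supported sequence $y$. By Parseval's identity, $\|V\|_2\ge\|y\|_2\min_\TT|\hat b|$. Also, $|V_{-k}|\le\|y\|_2(\sum_{j\ge k-q}|b_j|^2)^{1/2}$. The same argument applies to $L_0^-$. Hence $\eps_n\to0$, and Theorem~\ref{thm:upper} applies.
\end{proof}

\section{Absolute Regularity of $\alpha$-stable Moving Averages}\label{sec:main}

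We now show that the sufficient conditions of Section~\ref{sec:upper} are necessary.

\begin{Theorem}\label{thm:main}
For a moving average $X$ of index $\alpha\in(0,2)$, the following statements are equivalent:
\begin{enumerate}
\item[(a)] $X$ is absolutely regular;
\item[(b)] $\sum_{k\ge0}[(p_k^+)^\alpha+(p_k^-)^\alpha]<\infty$;
\item[(c)] $\hat a=Q\hat b$, where $Q$ is a polynomial, $b\in\Ba$, and $\hat b$ has no zeros on $\TT$.
\end{enumerate}
In this case, for all large $n$,
\begin{equation}\label{eq:rates}
c\,\eps_n^\alpha\le\beta_X(n)\le C\,\omega_\alpha(\eps_{\lfloor n/2\rfloor}).
\end{equation}
\end{Theorem}

The proof rests on four lemmas. For $R>0$, write $A_k(R)=\{R\le\xi_{-k}\le2R\}$. By \eqref{eq:H}, we can fix $R_0$ and $C_1$ such that, for all $R\ge R_0$,
\begin{equation}\label{eq:R0}
\PP(A_0(R))\asymp R^{-\alpha},\quad\PP(A_0(R))\le\tfrac18,\quad\PP(|\xi_0|\le R/2)\ge\tfrac12,\quad
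\sup_{[R,2R]}f\le\frac{C_1}{R}\,\PP(A_0(R)).
\end{equation}
The first lemma says that the future of an absolutely regular process rarely notices a large innovation in the past.

\begin{Lemma}\label{lem:detect}
There is a constant $\gamma_0\in(0,1/8]$ with the following property. Let $n\ge0$ and $N\ge1$ satisfy $\beta_X(n+N)<1/128$, and let $K\subset\{N,N+1,\dots\}$. For $k\in K$, let $R_k\ge R_0$, and let $\phi_k$ be a $[0,1]$-valued function of $(X_t)_{t\ge n}$ such that
\begin{equation}\label{eq:test}
\EE\phi_k\le\gamma_0,\qquad\EE[1-\phi_k\mid A_k(R_k)]\le\tfrac18 .
\end{equation}
Then $\sum_{k\in K}R_k^{-\alpha}\le C\beta_X(n+N)$.
\end{Lemma}

\begin{proof}
Write $A_k=A_k(R_k)$, $\beta=\beta_X(n+N)$ and $D_k=\{|X_{-k}|\ge|a_0|R_k\}$. The variable $X_{-k}-a_0\xi_{-k}$ is symmetric and independent of $\xi_{-k}$, so $\PP(D_k\mid A_k)\ge1/2$. By Lemma~\ref{lem:basic}(a) and \eqref{eq:R0}, $\PP(D_k)\le C_2\PP(A_k)$ for some constant $C_2$. Set $\gamma_0=\min(1/8,1/(32C_2))$. Markov's inequality gives $\PP(\phi_k<1/2\mid A_k)\le1/4$, and therefore
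\[
\PP(A_k\cap D_k\cap\{\phi_k\ge1/2\})\ge\PP(A_k)/4 .
\]

Suppose that $\sum_{k\in K}\PP(A_k)>16\beta$. Each term is at most $1/8$, so there is a finite set $K'\subset K$ such that $m=\sum_{k\in K'}\PP(A_k)$ lies in $(16\beta,1/4]$. Consider the event
\[
E=\bigcup_{k\in K'}\big(D_k\cap\{\phi_k\ge1/2\}\big).
\]
The events $A_k$ are independent, so Bonferroni's inequality yields $\PP(E)\ge m/4-m^2/2\ge m/8$. If $(X_t)_{t\le-N}$ and $(X_t)_{t\ge n}$ were independent, then $E$ would have probability at most $2C_2\gamma_0m\le m/16$. Hence $m/16\le\beta$, which is a contradiction. Thus $\sum_{k\in K}\PP(A_k)\le16\beta$, and \eqref{eq:R0} completes the proof.
\end{proof}

The second lemma replaces invertibility of the filter. We put $\|x\|_*=\|x\|_\alpha^{\min(1,\alpha)}$, which satisfies the triangle inequality for every $\alpha$.

\begin{Lemma}\label{lem:codim}
Suppose that $n\ge1$ and
\begin{equation}\label{eq:hankel}
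\|\Pi_-V\|_*\le\tfrac1{18}\|V\|_*\quad(V\in L_n^+),\qquad\|\Pi_+U\|_*\le\tfrac1{18}\|U\|_*\quad(U\in L_n^-).
\end{equation}
Let $G^\pm$ be the closure of $L_n^\pm$ in $\ell^\alpha$. Then the sum $G=G^-+G^+$ is direct and closed, and the projections onto its two summands are continuous. Moreover, $G$ has finite codimension in $\ell^\alpha$, and the finitely supported elements of $G$ are dense in $G$.
\end{Lemma}

The third lemma is the source of the $\ell^2$-norm. It is a uniform consistency statement for robust regression, and its proof uses the monotone score of \citet{huber}.

\begin{Lemma}\label{lem:regress}
For all $\nu\ge1$ and $\gamma>0$, there is $M>0$ with the following property. For every finite set $I\subset\ZZ$ and every subspace $W\subset\RR^I$ of dimension at most $\nu$, there is a compact set $B\subset\RR^I$ such that $\PP((\xi_k)_{k\in I}\in B)\ge1-\gamma$ and
\[
x,x'\in B,\quad x'-x\in W\qquad\Longrightarrow\qquad\|x'-x\|_2\le M .
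\]
\end{Lemma}

The last lemma is purely analytic.

\begin{Lemma}\label{lem:analytic}
Statement (b) of Theorem~\ref{thm:main} implies statement (c).
\end{Lemma}

Lemmas~\ref{lem:codim}--\ref{lem:analytic} are proved in the Appendix.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:upper} shows that (b) implies (a) and the upper bound in \eqref{eq:rates}. Corollary~\ref{cor:suff} and Lemma~\ref{lem:analytic} show that (b) and (c) are equivalent. It remains to derive the lower bound in \eqref{eq:rates} from (a), since that bound implies (b).

\emph{Step 1: linear tests.} Define $\pi_k^\pm\in[0,1]$ in the same way as $p_k^\pm$, with $\|\cdot\|_\alpha$ in place of $\|\cdot\|_2$. By Lemma~\ref{lem:basic}(a), there is $M_0$ such that $\PP(|\langle x,\xi\rangle|>M_0)\le\gamma_0$ whenever $\|x\|_\alpha\le1$. If $\pi_k^+>0$, choose $V\in L_0^+$ with $\|V\|_\alpha=1$ and $|V_{-k}|>\pi_k^+/2$, and put
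\[
\phi_k=\one\{|\langle V,\xi\rangle|>M_0\},\qquad R_k=\max(R_0,4M_0/\pi_k^+).
\]
On $A_k(R_k)$, we have $|V_{-k}\xi_{-k}|>2M_0$. The remaining part of $\langle V,\xi\rangle$ is independent of $\xi_{-k}$, and its modulus exceeds $M_0$ with probability at most $\gamma_0$. So \eqref{eq:test} holds. Lemma~\ref{lem:detect}, with $n=0$ and large $N$, gives $\sum_k(\pi_k^+)^\alpha<\infty$. By time reversal, $\sum_k(\pi_k^-)^\alpha<\infty$. The analogue of \eqref{eq:pshift} for $\pi_k^\pm$ now shows that \eqref{eq:hankel} holds for all large $n$.

\emph{Step 2: choice of constants.} Let $\gamma=\min(\gamma_0/2,1/(64C_1))$. Fix $n$ such that \eqref{eq:hankel} holds and $\beta_X(2n)\le\gamma$. Let $G=G^-+G^+$ be the space from Lemma~\ref{lem:codim}, and let $\nu$ be its codimension. Let $M$ be the constant from Lemma~\ref{lem:regress} for $\nu+1$ and $\gamma$. None of these quantities depends on the index $k$ considered below.

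\emph{Step 3: a nonlinear test based on past and future.} Fix $k\ge1$ with $p:=p^+_{n+k}>0$. The formula $\lambda(U+V)=V_{-k}$, where $U\in G^-$ and $V\in G^+$, defines a continuous functional on $G$. By \eqref{eq:pshift} and Lemma~\ref{lem:codim}, there is a finitely supported $w\in G$ with $|\lambda(w)|>\frac p2\|w\|_2$. Let $I$ be its support. The space $G_I=G\cap\RR^I$ has codimension at most $\nu$ in $\RR^I$. Let $\Gamma$ be the orthogonal projection of $\RR^I$ onto $G_I$.

Choose an orthonormal basis $w_i=U^{(i)}+V^{(i)}$ of $G_I$, with $U^{(i)}\in G^-$ and $V^{(i)}\in G^+$, and define
\[
Y^-=\sum_i\langle U^{(i)},\xi\rangle w_i,\qquad Y^+=\sum_i\langle V^{(i)},\xi\rangle w_i,\qquad g=\sum_i\lambda(w_i)w_i .
\]
Then $Y^-$ is a function of $(X_t)_{t\le-n}$, and $Y^+$ is a function of $(X_t)_{t\ge n}$. Writing $\xi_I=(\xi_l)_{l\in I}$, we have
\[
Y^-+Y^+=\Gamma\xi_I,\qquad Y^+=Y^0+\xi_{-k}\,g,\qquad\|g\|_2>p/2,
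\]
where $Y^0$ is independent of $\xi_{-k}$.

Let $B$ be the set from Lemma~\ref{lem:regress} for $W=\ker\Gamma+\RR g$. Suppose that $s\ge2M/p$ and that $\Gamma\xi_I+sg=\Gamma x'$ for some $x'\in B$. Then $x'-\xi_I\in W$ and $\|x'-\xi_I\|_2\ge s\|g\|_2>M$, so $\xi_I\notin B$. Consequently,
\begin{equation}\label{eq:joint}
\PP(Y^-+Y^+\notin\Gamma B)\le\gamma,\qquad\PP(Y^-+Y^++sg\in\Gamma B)\le\gamma\quad\text{for }s\ge2M/p .
\end{equation}

\emph{Step 4: a test based on the future alone.} If $Y^-$ and $Y^+$ are made independent, the probabilities in \eqref{eq:joint} change by at most $\beta_X(2n)\le\gamma$. Hence the function $\phi(y)=\PP(Y^-+y\notin\Gamma B)$ satisfies
\[
\EE\phi(Y^+)\le2\gamma\le\gamma_0,\qquad\EE[1-\phi(Y^++sg)]\le2\gamma\quad\text{for }s\ge2M/p .
\]
Put $\phi_k=\phi(Y^+)$, $R=R_k=\max(R_0,4M/p)$ and $u(x)=\EE[1-\phi(Y^0+xg)]$. The second inequality reads $\EE u(\xi_0+s)\le2\gamma$, and it holds for all $s\ge R/2$. We integrate it over $s\in[R/2,5R/2]$ and restrict the expectation to $\{|\xi_0|\le R/2\}$. By \eqref{eq:R0}, this gives $\int_R^{2R}u(x)\,\dd x\le8\gamma R$. Using \eqref{eq:R0} again,
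\[
\EE[1-\phi_k\mid A_k(R)]=\frac1{\PP(A_k(R))}\int_R^{2R}u(x)f(x)\,\dd x\le8C_1\gamma\le\frac18 .
\]
Thus \eqref{eq:test} holds. Since $R_k\le C/p^+_{n+k}$, Lemma~\ref{lem:detect} yields
\[
\sum_{k\ge n+N}(p_k^+)^\alpha\le C\beta_X(n+N)\qquad\text{for all large }N .
\]
Time reversal gives the same bound for $p^-$.
\end{proof}

\begin{Remark}
The proof that (a) implies (b) does not use the finiteness of $J$. For $\alpha<1$, the two bounds in \eqref{eq:rates} are of the same order whenever $\eps_{2n}\asymp\eps_n$. Note also that (c) implies $a\in\Ba$. By \eqref{eq:holder}, the kernel of an absolutely regular moving average is therefore summable, and its transfer function is continuous with finitely many zeros.
\end{Remark}

\section{Strong Mixing of Moving Averages with Power Kernels}\label{sec:power}

For the kernels used most often in applications, we can also treat strong mixing and close the gap in \eqref{eq:rates}.

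\begin{Theorem}\label{thm:power}
Let $X$ be a moving average of index $\alpha\in(0,2)$ with $a_j=0$ for $j<0$. Suppose that $j^\delta a_j$ has a finite nonzero limit for some $\delta>\max(1,1/\alpha)$, and that $\hat a(z)\ne0$ for $|z|\le1$.
\begin{enumerate}
\item[(a)] If $\delta\le1/2+1/\alpha$, then $X$ is not strongly mixing.
\item[(b)] If $\kappa=\delta-1/2-1/\alpha>0$, then $X$ is absolutely regular and, as $n\to\infty$,
\[
\alpha_X(n)\asymp\beta_X(n)\asymp\begin{cases}n^{-\alpha\kappa},&\alpha<1,\\ n^{-\kappa}\log n,&\alpha=1,\\ n^{-\kappa},&\alpha>1.\end{cases}
\]
\end{enumerate}
\end{Theorem}

\begin{proof}
In case (b), Corollary~\ref{cor:suff} gives $p_k^\pm\le Ck^{1/2-\delta}$ and $\eps_n\le Cn^{-\kappa}$. The upper bound then follows from Theorem~\ref{thm:upper}. We prove a lower bound for $\alpha_X$ that covers both cases.

Let $1/\hat a(z)=\sum_{j\ge0}d_jz^j$. By Lemma~\ref{lem:wiener}, $|d_j|\le C(1+j)^{-\delta}$, so $d\in\ell^1\cap\ell^\alpha$. Hence $\xi_t=\sum_{j\ge0}d_jX_{t-j}$, with convergence in probability, and $\xi_t$ is a function of $(X_s)_{s\le t}$. For $t\ge1$, put
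\[
Y_t=\sum_{s=1}^td_{t-s}X_s=\xi_t+\sum_{k\ge0}K_{t,k}\,\xi_{-k},\qquad K_{t,k}=\sum_{s=1}^td_{t-s}a_{s+k}.
\]
Since $\delta>1$, we have $|K_{t,k}|\le C(t+k)^{-\delta}$. By dominated convergence, $K_{t,k}/a_{t+k}\to1/\hat a(1)$ as $n\to\infty$, uniformly in $t,k\in[n,2n]$. For large $n$, these $K_{t,k}$ therefore have a common sign and modulus at least $cn^{-\delta}$. We assume that the sign is positive; otherwise, we reverse the sign of $\Sigma$ below.

Let $1\le L\le n$, $T=\{n+1,\dots,n+L\}$ and $\eps=L^{1/2}n^{1/\alpha-\delta}$. With $h_k=(K_{t,k})_{t\in T}$, we have
\begin{equation}\label{eq:cols}
Y_T=\xi_T+\sum_{k\ge0}\xi_{-k}h_k,\qquad\|h_k\|_2\le CL^{1/2}(n+k)^{-\delta},\qquad\sum_{k\ge0}\|h_k\|_2^\alpha\le C\eps^\alpha .
\end{equation}

\emph{A function of the future.} For $y\in\RR^T$, let
\[
Z(y)=L^{-1/2}\sum_{t\in T}\arctan y_t,\qquad F(y)=\sin(\theta Z(y)),\qquad\Phi(y)=\EE F(\xi_T+y),
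\]
where $\theta\in(0,1)$ is a small constant. Then $|\partial_t\Phi|\le L^{-1/2}$ everywhere. If $\|y\|_2\le1$, then $Z(\xi_T+y)$ has mean of modulus at most $1$ and variance at most $\pi^2/4$. Since $\cos x\ge1-x^2/2$, we obtain
\begin{equation}\label{eq:grad}
\partial_t\Phi(y)\ge\theta L^{-1/2}\Big(\EE\frac1{1+(|\xi_0|+1)^2}-2\theta^2\Big)\ge cL^{-1/2},\qquad\|y\|_2\le1,
\end{equation}
provided that $\theta$ is small enough.

\emph{A function of the past.} For $k\in[n,2n]$, define
\[
E_k'=\{|\xi_{-l}|\le n^{1/\alpha}\text{ for all }l\in[n,2n]\setminus\{k\}\},\qquad
E_k=E_k'\cap\{n^{1/\alpha}<|\xi_{-k}|\le\theta_1n^{1/\alpha}/\eps\}.
\]
By \eqref{eq:cols}, the constant $\theta_1\in(0,1)$ can be chosen so that $\|\xi_{-k}h_k\|_2\le1/2$ on $E_k$. The events $E_k$ are disjoint. Hence
\[
\Sigma=\sum_{k=n}^{2n}\sgn(\xi_{-k})\one_{E_k}
\]
is a centered function of $(X_t)_{t\le-n}$ with $|\Sigma|\le1$.

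\emph{Their covariance.} Let $\eta^{(k)}=\sum_{l\ge0,\,l\ne k}\xi_{-l}h_l$. By the symmetry of $\xi_{-k}$,
\[
\EE[\Sigma F(Y_T)]=\frac12\sum_{k=n}^{2n}\EE\Big[\one_{E_k}\big(\Phi(\eta^{(k)}+|\xi_{-k}|h_k)-\Phi(\eta^{(k)}-|\xi_{-k}|h_k)\big)\Big].
\]
The difference in the brackets is always at least $-C|\xi_{-k}|L^{1/2}n^{-\delta}$. On $E_k\cap\{\|\eta^{(k)}\|_2\le1/2\}$, it is at least $c|\xi_{-k}|L^{1/2}n^{-\delta}$ by \eqref{eq:grad}. Both $E_k'$ and $\eta^{(k)}$ are independent of $\xi_{-k}$. Moreover, $\PP(E_k')\ge c$, and $\PP(\|\eta^{(k)}\|_2>1/2)\le C\eps^\alpha$ by Lemma~\ref{lem:basic}(a). So there is a constant $\theta_2\in(0,\theta_1/2)$ such that, for $\eps\le\theta_2$ and large $n$,
\begin{align*}
\EE[\Sigma F(Y_T)]&\ge cL^{1/2}n^{1-\delta}\,\EE\big[|\xi_0|\,\one\{n^{1/\alpha}<|\xi_0|\le\theta_1n^{1/\alpha}/\eps\}\big]\\
&\ge c\,\eps\int_1^{\theta_1/\eps}x^{-\alpha}\,\dd x\ \ge\ c\,\omega_\alpha(\eps).
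\end{align*}
By the covariance inequality for bounded variables \citep[Section~1.2]{doukhan}, the left-hand side is at most a constant multiple of $\alpha_X(n+1)$.

In case (b), we take $L=n$, so that $\eps=n^{-\kappa}$. In case (a), we take $L=\lfloor\theta_2^2n^{2\delta-2/\alpha}\rfloor$. Then $1\le L\le n$ for large $n$, and $\eps\to\theta_2$ with $\eps\le\theta_2$. Hence $\alpha_X(n)$ stays away from zero.
\end{proof}

\section{Application to Long Range Dependence}\label{sec:appl}

In this section, the innovations are S$\alpha$S. For nonnegative summable kernels, \citet[Section~3]{mors} prove that $X$ is SRD if $\sum_ja_j^{\alpha/2}<\infty$. They also prove that $X$ is LRD if $a_j$ is eventually decreasing and $\sum_{j\ge1}ja_j^\alpha=\infty$. The first two examples show that SRD and absolute regularity are incomparable.

\begin{Example}
Let $a_j=c/(1+(j+1)^\delta)$ for $j\ge0$, and $a_j=0$ for $j<0$, where $\delta>\max(1,1/\alpha)$. The coefficients are strictly decreasing. Thus $(1-z)\hat a(z)=a_0-\sum_{j\ge1}(a_{j-1}-a_j)z^j$ vanishes in the closed unit disc only at $z=1$, where $\hat a(1)>0$. So Theorem~\ref{thm:power} applies, and for every $\alpha\in(0,2)$ there are three nonempty regimes:
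\begin{center}
\begin{tabular}{lll}
$\delta\le1/2+1/\alpha$: & LRD, & not strongly mixing;\\
$1/2+1/\alpha<\delta\le2/\alpha$: & LRD, & absolutely regular;\\
$\delta>2/\alpha$: & SRD, & absolutely regular.
\end{tabular}
\end{center}
The middle regime shrinks to a point as $\alpha\uparrow2$.

\citet[Section~5]{mors} fit this model to log-returns of the Intel share and obtain $\hat\alpha=1.56$ and $\hat\delta=1.0474$. Since $1/2+1/\hat\alpha\approx1.141$, the fitted process is not strongly mixing. Their bootstrap standard deviation of $0.18$ for $\hat\delta$ does not exclude the middle regime, however.
\end{Example}

\begin{Example}
Let $a_{2^i}=2^{-i/\alpha}$ for $i\ge0$, and $a_j=0$ otherwise. Then $\sum_ja_j^{\alpha/2}<\infty$, so $X$ is SRD. Each dyadic block of indices $k$ contributes at least $1/2$ to the series defining $\Ba$. Hence $a\notin\Ba$, and $X$ is not absolutely regular.
\end{Example}

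\begin{Example}
The stable FARIMA$(0,d,0)$ process, $d<1-1/\alpha$, has transfer function $(1-z)^{-d}$. Condition \eqref{eq:C} forces $|\hat a(z)|$ to be comparable to a nonnegative integer power of $|1-z|$ near $z=1$. Hence this process is absolutely regular only if $d\in\{0,-1,-2,\dots\}$, when it is a finite moving average. Fast polynomial decay of the kernel alone is therefore not enough.
\end{Example}

\begin{Remark}
The threshold $1/2+1/\alpha$ belongs to discrete time. Let $\Lambda$ be a S$\alpha$S random measure with Lebesgue control measure \citep{st}. For any $\delta>1/\alpha$, consider $X(t)=\int_{-\infty}^t(1+t-x)^{-\delta}\Lambda(\dd x)$. For $0\le t<1$,
\[
X(t)=\int_0^t(1+t-x)^{-\delta}\Lambda(\dd x)+\sum_{j\ge0}\binom{-\delta}{j}Z_jt^j,\qquad
Z_j=\int_{-\infty}^0(1-x)^{-\delta-j}\Lambda(\dd x).
\]
The $Z_j$ have bounded scale parameters, so the power series converges a.s.\ by the Borel--Cantelli lemma. Integration by parts shows that the first term has the same jumps as $\Lambda((0,t])$. These jumps determine $\Lambda$ on $(0,1)$. Consequently, the path of $X$ on $[0,1)$ determines every $Z_j$. By the Weierstrass theorem, the functions $(1-x)^{-\delta-j}$ span a dense subspace of $L^\alpha(-\infty,0)$. Thus the path on $[0,1)$ determines the entire past, and $X$ is not strongly mixing for any $\delta$. We leave open the description of all mixing kernels in continuous time.
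\end{Remark}

\appendix
\section{Appendix}

\begin{proof}[Proof of Lemma~\ref{lem:basic}]
(a) By \eqref{eq:H}, $\EE\min(1,u^2\xi_0^2)\le Cu^\alpha$ for all $u>0$. For a finite sum, truncate each $\xi_kh_k$ at norm $x$. The truncated terms are independent and centered, so Chebyshev's inequality gives
\[
\PP\Big(\Big\|\sum_k\xi_kh_k\Big\|>x\Big)\le\sum_k\EE\min\big(1,x^{-2}\|h_k\|^2\xi_0^2\big)\le Cx^{-\alpha}\sum_k\|h_k\|^\alpha .
\]
Hence the series converges in probability and, by independence, almost surely. The bound passes to the limit.

(b) We have $\int(\sqrt{f(x+u)}-\sqrt{f(x)})^2\,\dd x\le u^2\int((\sqrt f)')^2=Ju^2/4$. The squared Hellinger distance is subadditive for product measures, and the Hellinger distance dominates $\dtv$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:codim}]
The inequalities \eqref{eq:hankel} extend to $U\in G^-$ and $V\in G^+$. They give
\[
\|U+V\|_*\ge\|\Pi_+(U+V)\|_*\ge\tfrac{17}{18}\|V\|_*-\tfrac1{18}\|U\|_*,
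\]
and the same bound with $U$ and $V$ interchanged. Adding the two, we get $\|U+V\|_*\ge\frac49(\|U\|_*+\|V\|_*)$. So the sum is direct and closed, with continuous projections.

Let $N\ge2n$ and $I=\{-N,\dots,N\}$. Since $\hat v\ne0$ on a set of positive measure, the shifts of $v$ are linearly independent. Thus the space
\[
F_N=\spn\{S^tv:\ n\le|t|\le N-n\}\subset G
\]
has dimension $2(N-2n+1)$. If $y\in F_N$, then $S^Ny\in L_n^+$ and $S^{-N}y\in L_n^-$. By \eqref{eq:hankel}, $\|y\one_{I^c}\|_*\le\frac19\|y\|_*$, and hence $\|y\one_{I^c}\|_*\le\frac18\|y\one_I\|_*$. So restriction to $I$ is injective on $F_N$. Its image $W_N$ has codimension $4n-1$ in $\RR^I$, and
\begin{equation}\label{eq:near}
\dist(x,G)\le\tfrac18\|x\|_*,\qquad x\in W_N,
\end{equation}
where distances refer to $\|\cdot\|_*$.

Equip $\RR^I/W_N$ with the quotient of $\|\cdot\|_*$. In this space, the volume of a ball of radius $r$ is proportional to $r^D$, where $D=(4n-1)/\min(1,\alpha)$. Therefore, among more than $17^D$ points of the unit ball, two are at distance at most $1/8$. Note that $D$ does not depend on $N$.

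Suppose that $G$ has infinite codimension. Riesz's lemma, whose proof only uses homogeneity and the triangle inequality, provides more than $17^D$ vectors $x_i$ with $\|x_i\|_*\le1$ and $\dist(x_i-x_j,G)>1/2$ for $i\ne j$. After truncation, we may assume that all of them lie in $\RR^I$ for some $N$. Then there are $i\ne j$ with $x_i-x_j=x+x'$, where $x\in W_N$ and $\|x'\|_*\le1/8$. Since $\|x\|_*\le17/8$, inequality \eqref{eq:near} gives
\[
\dist(x_i-x_j,G)\le\tfrac{17}{64}+\tfrac18<\tfrac12,
\]
which is a contradiction.

Finally, the finitely supported sequences have dense image in the finite-dimensional space $\ell^\alpha/G$, so they map onto it. Hence $G$ has a complement spanned by finitely many finitely supported sequences. The projection onto $G$ along this complement is continuous, and it preserves finiteness of the support. This proves the density statement.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:regress}]
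Let $P$ be the orthogonal projection onto $W$, and let $\tau_k$, $k\in I$, be its diagonal entries. Then $\sum_k\tau_k\le\nu$, and $h_k^2\le\tau_k\|h\|_2^2$ for $h\in W$. Let $\psi(x)=\max(-2M,\min(x,2M))$, applied to vectors coordinatewise, and define
\[
B_0=\Big\{x\in\RR^I:\ \|P\psi(x)\|_2\le\frac M8,\quad\sum_{k\in I}\tau_k\one\{|x_k|>M\}\le\frac12\Big\}.
\]
The variables $\psi(\xi_k)$ are independent and centered. By Markov's inequality,
\[
\PP(\xi_I\notin B_0)\le64\nu\,\EE\min(\xi_0^2/M^2,4)+2\nu\,\PP(|\xi_0|>M).
\]
The right-hand side is smaller than $\gamma$ if $M$ is large, whatever $I$ and $W$ are. Let $B$ be a compact subset of $B_0$ of probability at least $1-\gamma$.

Suppose that $x,x'\in B$, $x'-x\in W$ and $\|x'-x\|_2>M$. Put $h=M(x'-x)/\|x'-x\|_2$. The function $\psi$ is nondecreasing and has slope one on $[-2M,2M]$, and $|h_k|\le M$. Hence
\[
\langle h,\psi(x')-\psi(x)\rangle\ge\langle h,\psi(x+h)-\psi(x)\rangle\ge\sum_kh_k^2\one\{|x_k|\le M\}\ge\frac{M^2}2 .
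\]
But $h\in W$, so the left-hand side equals $\langle h,P\psi(x')-P\psi(x)\rangle\le M^2/4$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:analytic}]
Condition (c) is invariant under reflection of the kernel, so it suffices to factorize $\hat v$. The prediction coefficients are norms of orthogonal projections of unit vectors. They are thus unchanged if we allow complex scalars and pass to closures in $\ell^2$.

\emph{Step 1: removing the polynomial.} By (b), the sequences $p_k^\pm$ are square summable. By Theorem~\ref{thm:upper}, the Gaussian moving average with kernel $a$ is absolutely regular. Theorem~\ref{thm:IS} gives $|\hat v|=|Q|e^u$, where $Q(z)=\prod_{i=1}^q(1-z/z_i)$ with $z_i\in\TT$, and $\sum_j|j||u_j|^2<\infty$. For $r\ge4$, the Hausdorff--Young and H\"older inequalities yield
\[
\|u-u_0\|_{L^r}\le\Big(\sum_j|j||u_j|^2\Big)^{1/2}\Big(\sum_{j\ne0}|j|^{-r/(r-2)}\Big)^{1/2-1/r}\le C\sqrt r .
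\]
Hence $e^{|u|}$ belongs to $L^r(\TT)$ for every $r<\infty$. In particular, $\hat v/Q=\hat b$ for some $b\in\ell^2$.

As $\rho\uparrow1$, the ratio $Q(z)/Q(\rho z)$ tends to $1$ boundedly and a.e.\ on $\TT$. Also, $1/Q(\rho z)$ is a uniform limit of polynomials in $z$. So $b$ lies in the $\ell^2$-closure of $L_0^+$. The same argument in the variable $1/z$ shows that $S^qb$ lies in the closure of $L_0^-$. It follows that, for every finitely supported $y$,
\begin{equation}\label{eq:pb}
\begin{aligned}
|(b*y)_{-k}|&\le p_k^+\|b*y\|_2&&\text{if $y$ is supported in }[0,\infty),\\
|(b*y)_{N+k}|&\le p_k^-\|b*y\|_2&&\text{if $y$ is supported in }(-\infty,N].
\end{aligned}
\end{equation}

\emph{Step 2: $b$ is summable.} Let $s(N)=\sum_{|j|\le N}|b_j|$. Choose $m\ge1$ with $\sum_{k>m}[(p_k^+)^2+(p_k^-)^2]\le3/4$. If $y$ is supported in $[0,N]$, then \eqref{eq:pb} and Young's inequality give
\[
\|b*y\|_2\le2\|(b*y)\one_{[-m,N+m]}\|_2\le2s(N+m)\|y\|_2 .
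\]
We insert this into \eqref{eq:pb} with $k=N$ and maximize over $y$. This yields
\[
\|b\one_{[-2N,-N]}\|_2+\|b\one_{[N,2N]}\|_2\le2(p_N^++p_N^-)\,s(N+m).
\]
The sequences $p_k^\pm$ are monotone and $\alpha$-summable, so $p_N^\pm\le CN^{-1/\alpha}$. By the Cauchy--Schwarz inequality,
\[
s(2N)-s(N)\le CN^{1/2-1/\alpha}s(2N),\qquad N\ge m .
\]
Since $\alpha<2$, the factors $N^{1/2-1/\alpha}$ are summable along the powers of two. Hence $s$ is bounded, that is, $b\in\ell^1$.

\emph{Step 3: conclusion.} Now $\|b*y\|_2\le\|b\|_1\|y\|_2$ for all $y$. Maximizing over $y$ in \eqref{eq:pb}, with $N=0$, we obtain
\[
\Big(\sum_{|j|\ge k}|b_j|^2\Big)^{1/2}\le(p_k^++p_k^-)\|b\|_1 .
\]
So $b\in\Ba$, and $\hat b$ is H\"older continuous by \eqref{eq:holder}. If $\hat b$ had a zero on $\TT$, then $1/|\hat b|=e^{-u}$ would fail to be in $L^r(\TT)$ for large $r$. This contradicts Step~1.
\end{proof}

The following weighted form of Wiener's lemma is classical. We include its short proof.

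\begin{Lemma}\label{lem:wiener}
Let $\delta>1$, and suppose that $\hat a(z)=\sum_{j\ge0}a_jz^j$ has no zeros for $|z|\le1$ and that $a_j=O(j^{-\delta})$. Then the Taylor coefficients of $1/\hat a$ are $O(j^{-\delta})$.
\end{Lemma}

\begin{proof}
Let $A$ be a partial sum of $\hat a$ of high order. By Wiener's lemma and the continuity of inversion in $\ell^1$, we may assume that $A$ has no zeros in the closed disc and that $\hat w=(\hat a-A)/A$ satisfies $\|w\|_1<1$. The coefficients of $1/A$ decay exponentially, so $|w_j|\le C(1+j)^{-\delta}$. Whenever $j$ is a sum of $i$ nonnegative indices, one of them is at least $j/i$. Hence the $j$th coefficient of $\hat w^i$ is bounded by $Ci^{1+\delta}\|w\|_1^{i-1}(1+j)^{-\delta}$. The claim follows from $1/\hat a=A^{-1}\sum_{i\ge0}(-\hat w)^i$.
\end{proof}

\end{document}
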